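\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathcal G}
\newcommand{\eps}{\epsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\hk}{\mathsf p}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Eigenvalue fluctuations: sharp conditions]{Eigenvalue fluctuations for lattice Anderson Hamiltonians: Sharp conditions and degenerate eigenvalues}
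\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lowest Dirichlet eigenvalues of the Anderson Hamiltonian on the $\eps$-lattice approximation of an arbitrary bounded open subset of $\R^d$. For integrable i.i.d.\ potentials we give necessary and sufficient conditions for the eigenvalues to converge as $\eps\downarrow0$, and for a central limit theorem on the scale $\eps^{d/2}$. The sufficiency extends to independent potentials with a macroscopic profile. A degenerate eigenvalue is shown to split like the spectrum of a Gaussian matrix, so its fluctuations need not be Gaussian. We also treat potentials of infinite variance and compute the centering in dimensions $d\le7$. These results strengthen theorems of Biskup, Fukushima and K\"onig.
\end{abstract}

\maketitle

\section{Introduction and results}

Biskup, Fukushima and K\"onig \cite{BFK16,BFK18} proved that, in the homogenization regime, the lowest eigenvalues of a lattice Anderson Hamiltonian converge to those of a deterministic continuum operator. They also proved a central limit theorem for the eigenvalues whose limits are simple. In \cite{BFK18} the domain has a $C^{1,\alpha}$ boundary and the potential has bounded $K$-th absolute moments, with $K>1\vee d/2$ for the first result and $K>2\vee d/2$ for the second. Here we replace these hypotheses by conditions that are necessary as well as sufficient for i.i.d.\ potentials. We also remove the restrictions on the boundary and on the multiplicity.

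Let $D\subset\R^d$ be bounded, open and nonempty. For small $\eps>0$ put
\[
D_\eps:=\{x\in\Z^d\colon \dist_\infty(\eps x,D^{\rm c})>\eps\}.
\]
Given $\xi\colon D_\eps\to\R$, let $H_\xi$ act on functions vanishing off $D_\eps$ by
\[
(H_\xi f)(x):=-\eps^{-2}(\Delta^{(\dd)}f)(x)+\xi(x)f(x),\qquad
(\Delta^{(\dd)}f)(x):=\sum_{|y-x|=1}[f(y)-f(x)],
\]
for $x\in D_\eps$. Its eigenvalues are $\lambda^{(1)}_{\eps,\xi}\le\lambda^{(2)}_{\eps,\xi}\le\cdots$. The size of the Green function of $-\eps^{-2}\Delta^{(\dd)}$ on the diagonal is
\[
g_\eps:=\begin{cases}\eps,&d=1,\\ \frac1{2\pi}\eps^2\log\frac1\eps,&d=2,\\ \mathsf g_d\,\eps^2,&d\ge3,\end{cases}
\]
where $\mathsf g_d:=(-\Delta^{(\dd)})^{-1}(0,0)$ on $\Z^d$. The potential $\xi=\xi^{(\eps)}$ is random, and we use the following hypotheses.

\begin{assumption}\label{A1}
For each $\eps$ the variables $\xi(x)$, $x\in D_\eps$, are independent. The family $\{\xi^{(\eps)}(x)\}_{\eps,x}$ is uniformly integrable, $\E\xi(x)=U(\eps x)$ for some $U\in C_{\rm b}(D)$, and
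\begin{equation}\label{tail}
\lim_{\eps\downarrow0}\sum_{x\in D_\eps}\PP\bigl(\xi(x)<-\delta/g_\eps\bigr)=0\qquad\text{for every }\delta>0.
\end{equation}
\end{assumption}

\begin{assumption}\label{A2}
The family $\{\xi^{(\eps)}(x)^2\}_{\eps,x}$ is uniformly integrable, and $\Var\xi(x)=V(\eps x)$ for some $V\in C_{\rm b}(D)$.
\end{assumption}

By Chebyshev's inequality, these are implied by the corresponding assumptions of \cite{BFK18}. For $d\le4$, condition \eqref{tail} follows from Assumption~\ref{A2}. We speak of the \emph{i.i.d.\ case} when the $\xi(x)$ are independent copies of a variable $\omega$ that does not depend on $\eps$. Then \eqref{tail} is equivalent to
\begin{equation}\label{T}
\PP(\omega<-t)=\begin{cases}o(1/t),&d=1,\\ o\bigl(1/(t\log t)\bigr),&d=2,\\ o(t^{-d/2}),&d\ge3,\end{cases}\qquad t\to\infty.
\end{equation}

Let $\lambda_D^{(1)}\le\lambda_D^{(2)}\le\cdots$ be the eigenvalues of $-\Delta+U$ with form domain $H^1_0(D)$. The eigenfunctions are bounded, by domination of the heat kernel, and continuous in $D$, by interior regularity. Our first result is:

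\begin{theorem}\label{LLN}
Under Assumption~\ref{A1}, $\lambda^{(k)}_{\eps,\xi}\to\lambda^{(k)}_D$ in probability for every $k$.
\end{theorem}

A \emph{cluster} is the set $I$ of all indices $k$ for which $\lambda^{(k)}_D$ equals a given eigenvalue $\lambda$. Put $m:=|I|$, fix a real orthonormal basis $\varphi_1,\dots,\varphi_m$ of the eigenspace, and set
\[
\Phi(y):=\bigl(\varphi_i(y)\varphi_j(y)\bigr)_{i,j=1}^m,\qquad \lambda^I_{\eps,\xi}:=\bigl(\lambda^{(k)}_{\eps,\xi}\bigr)_{k\in I}.
\]
We write $\spec A$ for the vector of ordered eigenvalues of a symmetric matrix $A$.

\begin{theorem}\label{CLT}
Suppose Assumptions~\ref{A1}--\ref{A2} hold.
\begin{enumerate}
\item For each cluster there are deterministic symmetric matrices $B_\eps\to\lambda\,\Id$ and random symmetric matrices $Z_\eps$ such that, with probability tending to one,
\begin{equation}\label{rep}
\lambda^I_{\eps,\xi}=\spec\bigl(B_\eps+\eps^{d/2}Z_\eps\bigr),
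\end{equation}
and $Z_\eps$ converges in law to $\int_D\Phi(y)\sqrt{V(y)}\,\mathcal W(\dd y)$. Here $\mathcal W$ is a Gaussian white noise. The convergence is joint over finitely many clusters, with the same $\mathcal W$.
\item If $\lambda_D^{(k_1)},\dots,\lambda_D^{(k_n)}$ are simple, with normalized eigenfunctions $\varphi^{(k_i)}$, then the vector $\eps^{-d/2}(\lambda^{(k_i)}_{\eps,\xi}-b^{(k_i)}_\eps)_{i\le n}$ converges in law to a centered Gaussian vector with covariances $\int_D(\varphi^{(k_i)}\varphi^{(k_j)})^2\,V$. One may take for $b^{(k)}_\eps$ a median of $\lambda^{(k)}_{\eps,\xi}$. One may also take $\E\lambda^{(k)}_{\eps,\bar\xi}$, where $\bar\xi:=\xi1_{\{-u_\eps\le\xi\le v_\eps\}}$ for any $u_\eps,v_\eps\in(0,\eps^{-d/2}]$ with $g_\eps u_\eps\to0$ and $\PP(\bar\xi=\xi)\to1$.
\end{enumerate}
\end{theorem}

Such cutoffs always exist. The choice $u_\eps=v_\eps=\eps^{-\kappa}$ with $d/K<\kappa<2\wedge d/2$ recovers the central limit theorem of \cite{BFK18}. In the i.i.d.\ case our hypotheses cannot be weakened. Below, tightness always refers to the limit $\eps\downarrow0$.

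\begin{theorem}\label{sharp}
Consider the i.i.d.\ case. If $d\le2$, suppose that $\E|\omega|<\infty$.
\begin{enumerate}
\item For any given $k$, the family $\lambda^{(k)}_{\eps,\xi}$ is tight if and only if $\E|\omega|<\infty$ and \eqref{T} holds.
\item There are deterministic $b^{(k)}_\eps$, bounded in $\eps$, such that $\eps^{-d/2}(\lambda^{(k)}_{\eps,\xi}-b^{(k)}_\eps)$ is tight for every $k$ if and only if $\E\omega^2<\infty$ and \eqref{T} holds.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus finite variance is the exact condition for the central limit theorem in $d\le4$. In higher dimensions only the lower tail is restricted further. In $d=2$, integrability alone does not give convergence: atoms of mass $1/(t_n\log t_n)$ at the points $-t_n=-\ee^{n^2}$ violate \eqref{T}.
\end{remark}

It was suggested in \cite{BFK18} that the individual fluctuations in a degenerate cluster are still Gaussian, up to reordering. The off-diagonal entries of $Z_\eps$ make this false in general. Let $\mathrm{GOE}_d$ be the symmetric $d\times d$ matrix with independent centered Gaussian entries, of variance $2$ on the diagonal and $1$ above it.

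\begin{corollary}\label{ball}
Let $D$ be the unit ball in $d\ge2$ and let $I=\{2,\dots,d+1\}$. In the i.i.d.\ case with $\Var\omega=1$ and \eqref{T}, there are numbers $b_\eps$ such that
\[
\eps^{-d/2}\bigl(\lambda^{(k)}_{\eps,\xi}-b_\eps\bigr)_{k\in I}\ \Longrightarrow\ c\,\spec\bigl(\mathcal N\,\Id+\mathrm{GOE}_d\bigr),
\]
where $c>0$ and $\mathcal N$ is an independent standard normal. The limit is not the increasing rearrangement of any Gaussian vector, and its first coordinate is not Gaussian.
\end{corollary}

The fluctuation results above come from a linearization that needs no second moment. It is linear in a saturated version of the potential,
\[
\tau(u):=\frac{u}{1+g_\eps|u|},\qquad \tau_x:=\tau(\xi(x)),\qquad
W_\eps:=\eps^d\sum_{x\in D_\eps}(\tau_x-\E\tau_x)\,\Phi(\eps x).
\]

\begin{theorem}\label{lin}
Suppose Assumption~\ref{A1} holds, and let $a_\eps>0$ satisfy
\begin{equation}\label{S}
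\lim_{t\downarrow0}\,\limsup_{\eps\downarrow0}\ \eps^{-d}\max_{x\in D_\eps}\E\bigl[1\wedge(t\eps^d\tau_x/a_\eps)^2\bigr]=0.
\end{equation}
For each cluster there are deterministic symmetric matrices $B_\eps\to\lambda\,\Id$ such that, with probability tending to one,
\[
\lambda^I_{\eps,\xi}=\spec\bigl(B_\eps+W_\eps+o_\PP(a_\eps)\bigr).
\]
\end{theorem}

\begin{corollary}\label{heavy}
Consider the i.i.d.\ case with $\omega$ nonconstant, integrable and obeying \eqref{T}.
\begin{enumerate}
\item If $d\ge4$, then Theorem~\ref{CLT}(1) holds with $V=1$ and with $\eps^{d/2}$ replaced by $\eps^{d/2}\sigma_\eps$, where $\sigma_\eps^2:=\Var\tau(\omega)$.
\item Let $\omega$ be bounded below with $\PP(\omega>t)\sim t^{-\alpha}$, where $1<\alpha<2$. If $\alpha<d/2$, the conclusion of (1) holds. If $\alpha\ge d/2$, then \eqref{rep} holds with $\eps^{d/2}$ replaced by $\eps^{d-d/\alpha}$ and with
\[
Z_\eps\ \Longrightarrow\ \int_{D\times(0,\infty)}\frac{u}{1+\gamma u}\,\Phi(y)\,\widetilde N(\dd y,\dd u).
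\]
Here $\widetilde N$ is a compensated Poisson measure of intensity $\alpha u^{-\alpha-1}\dd y\,\dd u$. The constant is $\gamma=0$ if $\alpha>d/2$ (a stable limit), and $\gamma=\mathsf g_3$ if $d=3$ and $\alpha=3/2$.
\end{enumerate}
\end{corollary}

So in $d\ge4$, a simple eigenvalue has Gaussian fluctuations whenever it is tight at all, even if the variance of $\omega$ is infinite. Our last result identifies the centering. Let $L:=H_0$ and define
\[
r_x:=L^{-1}(x,x),\qquad \kappa_x:=\frac{1_{\{r_x\xi(x)\ge-1/2\}}}{1+r_x\xi(x)},\qquad \widehat U(x):=\frac{\E[\kappa_x\xi(x)]}{\E\kappa_x}.
\]

\begin{theorem}\label{center}
If $d\le7$, the matrices in Theorem~\ref{CLT}(1) can be chosen so that $\spec B_\eps=\lambda^I_{\eps,\widehat U}$. If $d\le3$, one may replace $\widehat U$ by $U(\eps\,\cdot)$.
\end{theorem}

\begin{remark}
We do not compute the centering for $d\ge8$. We prove necessity only in the i.i.d.\ case, and we do not treat non-integrable potentials in $d\le2$.
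\end{remark}

We now comment on earlier work. Bal \cite{Bal} proved a central limit theorem around the homogenized eigenvalues for mixing continuum potentials in $d\le3$. As noted in \cite{BFK18}, his method needs fourth moments in the present setting. Duerinckx \cite{Due} linearized the simple eigenvalues of divergence-form operators with Gaussian-based coefficients, and Theorem~\ref{lin} is in the spirit of his pathwise result. Eigenvalue fluctuations for the related crushed-ice problem are studied by Biskup and Fukushima \cite{BF}. That a multiple eigenvalue splits according to a Gaussian matrix is classical for sample covariance matrices \cite{And}. Valk\'o and Vir\'ag \cite{VV} obtained GOE limits for weak potentials on long boxes, in a different regime.

From \cite{BFK18} we take the use of Khas'minskii's argument and of one-site perturbations. In place of the martingale central limit theorem used there, we derive from Enflo's inequality \cite{Enf} a version of the Efron--Stein inequality \cite{ES} for convergence in probability. It needs no moments, and it ignores an exceptional event of probability $o(1)$. The effective matrix of Section~\ref{s:lin} is that of des Cloizeaux \cite{dC}, and $\widehat U$ is a variant of the coherent potential of Soven \cite{Sov}.

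\subsection*{Notations}
We use the bilinear pairing $\langle f,h\rangle:=\eps^d\sum_xf(x)h(x)$, the norms $\|f\|_p:=(\eps^d\sum_x|f(x)|^p)^{1/p}$ and the operator norms $\|\cdot\|_{p\to q}$. Matrix entries are unscaled: $(Af)(x)=\sum_yA(x,y)f(y)$. Functions on $D_\eps$ are extended by zero. We write $\bar U(x):=U(\eps x)$ and $\phi_i(x):=\varphi_i(\eps x)$ for $x\in D_\eps$, and $\xi^x$ for $\xi$ with its value at $x$ replaced by $0$. Note that $\eps^d|D_\eps|\le|D|$, and that Riemann sums over $D_\eps$ of functions in $C_{\rm b}(D)$ converge.

Let $X$ be the walk on $\Z^d$ with generator $\eps^{-2}\Delta^{(\dd)}$, let $P^x$ and $E^x$ refer to its law, and let $T$ be its exit time from $D_\eps$. Its transition kernel obeys the standard bound
\begin{equation}\label{heat}
\hk_t(x,y)\le\hk_t(0,0)\le C(\eps^2/t)^{s/2},\qquad 0\le s\le d.
\end{equation}
Constants $c,C$ do not depend on $\eps$, on lattice sites or on the realization of $\xi$, and $\eps$ is always small enough. Assumption~\ref{A1} is in force throughout Sections~\ref{s:conv} and~\ref{s:fluct}.

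\section{Convergence to homogenized eigenvalues}\label{s:conv}

\subsection{Control of the negative part}
Put $\mu:=1+\sup_{\eps,x}\E|\xi(x)|$. For $\Lambda\ge1$ let $G:=\int_0^\infty\ee^{-\Lambda t}\hk_t\,\dd t$ be the Green function on $\Z^d$. Its rows sum to $1/\Lambda$, and $G(x,y)\le G(0,0)$. It is standard that $G(0,0)/g_\eps\to1$ for $d\ge2$. For $d=1$, \eqref{heat} gives $G(0,0)\le C_0\Lambda^{-1/2}\eps$ with $C_0$ absolute. We fix $\Lambda\ge32\mu$ so large that
\begin{equation}\label{Lam}
C_0\Lambda^{-1/2}(2\mu|D|+1)\le1/8.
\end{equation}

By \eqref{tail}, and by uniform integrability in $d=1$, there are $\delta_\eps\to0$ such that $\eta=\xi$ satisfies, with probability tending to one,
\begin{equation}\label{G1}
g_\eps\|\eta_-\|_\infty\le\delta_\eps\quad\text{if }d\ge2,\qquad\qquad g_\eps\|\eta\|_\infty\le\delta_\eps\quad\text{if }d=1.
\end{equation}
We are free to enlarge $\delta_\eps$, and we require $\delta_\eps\ge\eps^d/g_\eps$ if $d\ge2$. Then \eqref{G1} implies $\eps^d|\tau(\eta(x))|\le\delta_\eps$ in every dimension. Let $\GG$ be the set of potentials $\eta$ that obey \eqref{G1} and
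\begin{equation}\label{G2}
\|G\eta_-\|_\infty\le1/4.
\end{equation}
Setting a coordinate to zero preserves $\GG$.

\begin{lemma}\label{kato}
Let $\zeta:=\xi_-1_{\{g_\eps\xi_-\le\delta_\eps\}}$. Then $\PP(\|G\zeta\|_\infty>1/8)$ tends to zero, and it is $O(\eps^{3d})$ if $d\ge2$. In particular, $\PP(\xi\in\GG)\to1$.
\end{lemma}

\begin{proof}
For $d=1$ we have $\|G\zeta\|_\infty\le C_0\Lambda^{-1/2}\|\xi\|_1$. The claim follows from \eqref{Lam} and the weak law of large numbers for uniformly integrable arrays.

Let $d\ge2$. Fix $x$ and put $w_y:=G(x,y)$, $b:=\delta_\eps/g_\eps$ and $\theta:=64d\log(1/\eps)$. Since $\ee^u\le1+u\ee^u$ and $\zeta\le b$,
\[
\E\,\ee^{\theta(G\zeta)(x)}\le\exp\bigl\{\mu\theta(\Lambda^{-1}+\rho_\eps)\bigr\},\qquad \rho_\eps:=\sum_yw_y(\ee^{\theta bw_y}-1).
\]
We claim that $\rho_\eps\to0$. If $d=2$, Minkowski's inequality and \eqref{heat} give, for $n\ge1$,
\[
\sum_yw_y^{n+1}\le\Bigl(\int_0^\infty\ee^{-t}(C\eps^2/t)^{\frac n{n+1}}\dd t\Bigr)^{n+1}\le n!\,(C'\eps^2)^n.
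\]
Hence $\rho_\eps\le\sum_{n\ge1}(C'\eps^2\theta b)^n=O(\delta_\eps)$. If $d\ge3$, we use
\begin{equation}\label{G2sum}
\sum_yG(x,y)^2=\int_0^\infty t\ee^{-\Lambda t}\hk_t(0,0)\,\dd t\le C_s\eps^s,\qquad 0\le s\le d,\ s<4,
\end{equation}
with $s=3$. As $\theta bw_y\le C\delta_\eps\log(1/\eps)$, we get $\rho_\eps\le C\theta b\,\eps^{3-C\delta_\eps}\le\eps^{1-o(1)}$.

It follows that $\PP((G\zeta)(x)>1/8)\le\ee^{-\theta/16}=\eps^{4d}$. By the maximum principle, $G\zeta$ attains its maximum on $D_\eps$. A union bound finishes the proof.
\end{proof}

\subsection{Resolvent bounds}
The next lemma needs no integrability of the positive part of the potential.

\begin{lemma}\label{res}
If $\eta$ obeys \eqref{G2}, then $H_\eta+\Lambda>0$ and $R_\eta:=(H_\eta+\Lambda)^{-1}$ has nonnegative entries. Moreover:
\begin{enumerate}
\item $R_\eta(x,y)\le Cg_\eps$ and $\|R_\eta|\eta|\|_\infty\le2$;
\item $\|R_\eta\|_{p\to q}\le C$ whenever $0\le\frac1p-\frac1q\le\frac1{2d}$, and so $\|R_\eta^d\|_{2\to\infty}\le C$;
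\item if $\eta\in\GG$, then $|\eta(x)|\,(R_\eta1)(x)\le C|\tau(\eta(x))|$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $Jf:=G(\eta_-f)$ has norm at most $1/4$ on $\ell^\infty$. The Feynman--Kac formula and an expansion of the exponential give
\begin{equation}\label{khas}
0\le\int_0^\infty\!\ee^{-\Lambda t}\ee^{-tH_\eta}(x,y)\,\dd t
\le\int_0^\infty\!\ee^{-\Lambda t}E^x\bigl[\ee^{\int_0^t\eta_-(X_s)\dd s};X_t=y\bigr]\dd t=\mathsf K(x,y),
\end{equation}
where $\mathsf K:=\sum_{n\ge0}J^nG$. The first integral is therefore finite, so $H_\eta+\Lambda>0$ and the integral equals $R_\eta(x,y)$. Also
\begin{equation}\label{dom}
\|R_\eta f\|_\infty\le\|\mathsf K|f|\|_\infty\le\tfrac43\|G|f|\|_\infty.
\end{equation}

(1) Taking $f=1_{\{y\}}$ gives the first bound, and $f=\eta_-$ gives $R_\eta\eta_-\le1/3$. Since $(H_\eta+\Lambda)1\ge\eta$, we have $R_\eta\eta\le1$. Now use $|\eta|=\eta+2\eta_-$.

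(2) By Jensen's inequality and \eqref{heat}, $\|G|f|\|_\infty\le C\int_0^\infty\ee^{-t}t^{-1/4}\dd t\,\|f\|_{2d}$. So \eqref{dom} covers $(p,q)=(\infty,\infty)$ and $(2d,\infty)$. Duality and the Riesz--Thorin theorem give the rest.

(3) If $\eta(x)\le1/g_\eps$, then $|\eta(x)|\le2|\tau(\eta(x))|$ and (2) suffices. Otherwise $d\ge2$ and $\tau(\eta(x))\ge1/(2g_\eps)$. By Feynman--Kac, $R_\eta$ is dominated entrywise by the resolvent $\mathsf K'$ on $\Z^d$ with potential $-\eta_-+\eta(x)1_{\{x\}}$. The resolvent identity gives
\[
\eta(x)(\mathsf K'1)(x)=\frac{\eta(x)(\mathsf K1)(x)}{1+\eta(x)\mathsf K(x,x)}\le\frac C{G(0,0)}\le\frac C{g_\eps}.\qedhere
\]
\end{proof}

\subsection{Convergence of the resolvent}
The potential $\bar U$ obeys \eqref{G2}, because $|U|\le\mu$. We compare $R_\xi$ with $R_{\bar U}$ row by row.

\begin{lemma}\label{row}
Uniformly in $z\in D_\eps$ and in the choice of $\eta$ among $\xi$ and the $\xi^x$,
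\begin{equation}\label{row1}
\E\Bigl[\sum_y|R_\eta(z,y)-R_{\bar U}(z,y)|\,;\,\eta\in\GG\Bigr]\longrightarrow0.
\end{equation}
If $d\ge2$, then also
\begin{equation}\label{row2}
\eps^d\sum_{x\in D_\eps}\E\bigl[\,|R_{\xi^x}(x,x)/g_\eps-1|\,;\,\xi^x\in\GG\bigr]\longrightarrow0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell_t(y)$ be the time spent by $X$ at $y$ up to time $t$, and put $A_t:=\sum_y\ell_t(y)(\eta-\bar U)(y)$. On $\{T>t\}$ the two Feynman--Kac weights differ by at most
\[
\bigl(\ee^{\int_0^t\eta_-(X_s)\dd s}+\ee^{\mu t}\bigr)(1\wedge|A_t|).
\]
As in \eqref{khas}, $\int_0^\infty\ee^{-\Lambda t}E^z\ee^{2\int_0^t\eta_-(X_s)\dd s}\dd t\le2/\Lambda$ for $\eta\in\GG$. By the Cauchy--Schwarz inequality, the square of the left side of \eqref{row1} is thus at most
\[
C\int_0^\infty\ee^{-\Lambda t}E^z\bigl[\E(1\wedge|A_t|);T>t\bigr]\dd t.
\]
For a fixed path with $T>t$, splitting $\xi$ at level $N$ gives
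\[
\E|A_t|\le(N+\mu)\Bigl(\sum_y\ell_t(y)^2\Bigr)^{1/2}+2t\sup_{\eps,y}\E\bigl[|\xi(y)|;|\xi(y)|>N\bigr].
\]
Moreover, $E^z\sum_y\ell_t(y)^2\le2t\int_0^t\hk_s(0,0)\dd s\le C\eps t^{3/2}$. Letting $\eps\downarrow0$ and then $N\to\infty$ proves \eqref{row1}.

For \eqref{row2}, fix $s>0$. By \eqref{heat}, $R_0\le G\le\int_0^s\hk_t\,\dd t+C_s\eps^d$ entrywise. For $\eta=\xi^x\in\GG$, the resolvent identity and Lemma~\ref{res}(1) yield
\[
|R_\eta(x,x)-R_0(x,x)|\le\sum_yR_0(x,y)|\eta(y)|R_\eta(y,x)\le Cg_\eps\sum_y\int_0^s\hk_t(x,y)\dd t\,|\xi(y)|+2C_s\eps^d.
\]
The right side has mean at most $C\mu sg_\eps+2C_s\eps^d$. By the strong Markov property,
\[
0\le G(0,0)-R_0(x,x)\le G(0,0)P^x(T\le s)+C_s\eps^d.
\]
Doob's inequality gives $P^x(T\le s)\le Cs\dist(\eps x,D^{\rm c})^{-2}$ when $\dist_\infty(\eps x,D^{\rm c})\ge2\eps$. Hence $\limsup_{\eps\downarrow0}\eps^d\sum_xP^x(T\le s)$ tends to zero with $s$. As $\eps^d=o(g_\eps)$, we obtain \eqref{row2} by letting $\eps\downarrow0$ and then $s\downarrow0$.
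\end{proof}

The deterministic input is standard, and we prove it in the Appendix. For a cluster with eigenvalue $\lambda$, write $\nu:=1/(\lambda+\Lambda)$.

\begin{lemma}\label{det}
Let $\eta=\eta^{(\eps)}$ be deterministic with $\|\eta-\bar U\|_\infty\to0$. Then $\lambda^{(k)}_{\eps,\eta}\to\lambda^{(k)}_D$ for every $k$. For each cluster $I$, the span of the eigenvectors of $H_\eta$ with indices in $I$ has an orthonormal basis $h_1,\dots,h_m$ with $\|h_i-\phi_i\|_2\to0$. In particular, $\|R_{\bar U}\phi_i-\nu\phi_i\|_2\to0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{LLN}]
By \eqref{row1} and Lemma~\ref{kato}, $\|R_\xi-R_{\bar U}\|_{\infty\to1}\to0$ in probability. On $\{\xi\in\GG\}$, Lemma~\ref{res}(2) bounds the norm of this difference at $(\frac1p,\frac1q)=(\frac12+\frac1{4d},\frac12-\frac1{4d})$. Interpolation gives
\begin{equation}\label{norm}
\|R_\xi-R_{\bar U}\|_{2\to2}\longrightarrow0\quad\text{in probability}.
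\end{equation}
The theorem follows from Weyl's inequality and Lemma~\ref{det}.
\end{proof}

\section{Limit laws}\label{s:fluct}

Fix a cluster $I$ with eigenvalue $\lambda$. For a potential $\eta$ put
\[
W(\eta):=\eps^d\sum_x\bigl(\tau(\eta(x))-\E\tau_x\bigr)\Phi(\eps x),
\]
so that $W(\xi)=W_\eps$.

\subsection{Changing the potential at one site}
We work with smooth functions of the resolvent, since these can be estimated without knowing that the spectrum has a gap. Given a real $f\in C_{\rm c}^\infty(\R)$ and $i,j\le m$, define
\begin{equation}\label{F}
F(\eta):=\langle\phi_i,f(R_\eta)\phi_j\rangle+\nu^2f'(\nu)W_{ij}(\eta),\qquad\eta\in\GG,
\end{equation}
and $F:=0$ off $\GG$.

\begin{lemma}\label{one}
There are random variables $Y_x\in[0,C]$, each depending only on $\xi^x$, such that $\eps^d\sum_x\E Y_x\to0$ and
\[
|F(\xi)-F(\xi^x)|\le\eps^d|\tau_x|\,Y_x\qquad\text{on }\{\xi\in\GG\}.
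\]
\end{lemma}

\begin{proof}
Write $R:=R_\xi$, $R':=R_{\xi^x}$, $r:=R'(x,x)$ and $\vartheta:=\xi(x)/(1+r\xi(x))$. The denominator is at least $1-C\delta_\eps$. With $\pi_x$ the projection on the site $x$, the resolvent identity gives
\[
R-R'=-\vartheta R'\pi_xR',\qquad\vartheta(R'h)(x)=\xi(x)(Rh)(x).
\]
Hence, by Lemma~\ref{res}(3),
\begin{equation}\label{o1}
|\vartheta(R'h)(x)|\le C|\tau_x|\,\|h\|_\infty.
\end{equation}
In particular, $\|(R-R')h\|_1\le C\eps^d|\tau_x|\|h\|_\infty\le C\delta_\eps\|h\|_\infty$. Put
\[
\beta:=\delta_\eps+\|R'\phi_i-\nu\phi_i\|_1+\|R'\phi_j-\nu\phi_j\|_1.
\]

Let $A\in\{R,R'\}$ and $\phi\in\{\phi_i,\phi_j\}$. The function $A\phi-\nu\phi$ is bounded and has $1$-norm at most $C\beta$. So its $2$-norm is at most $C\beta^{1/2}$, and the spectral theorem gives
\[
\|\ee^{\ii uA}\phi-\ee^{\ii u\nu}\phi\|_2\le C|u|\beta^{1/2},\qquad u\in\R.
\]
Taylor's formula gives $\ee^{\ii uA}=\sum_{n<d}(\ii uA)^n/n!+A^dA_u$ with $\|A_u\|_{2\to2}\le|u|^d$. Lemma~\ref{res}(2) then shows that
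\begin{equation}\label{o2}
\|\ee^{\ii uA}\phi\|_\infty\le C(1+|u|)^d.
\end{equation}
We interpolate these two bounds to the $2d$-norm and use $\|R'\|_{2d\to\infty}\le C$. This yields
\begin{equation}\label{o3}
\bigl|(R'\ee^{\ii uA}\phi)(x)-\ee^{\ii u\nu}(R'\phi)(x)\bigr|\le C(1+|u|)^d\beta^{1/(2d)}.
\end{equation}

By Duhamel's formula and \eqref{o1}--\eqref{o3},
\begin{align*}
\langle\phi_i,(\ee^{\ii sR}-\ee^{\ii sR'})\phi_j\rangle
&=-\ii\eps^d\vartheta\int_0^s(R'\ee^{\ii uR}\phi_i)(x)\,(R'\ee^{\ii(s-u)R'}\phi_j)(x)\,\dd u\\
&=-\ii s\ee^{\ii s\nu}\eps^d\vartheta\,(R'\phi_i)(x)(R'\phi_j)(x)+O\bigl(\eps^d|\tau_x|(1+|s|)^{2d+1}\beta^{1/(2d)}\bigr).
\end{align*}
In the second line, each error from \eqref{o3} is multiplied by a factor to which \eqref{o1} applies. Integrating against the Fourier transform of $f$ gives
\begin{equation}\label{o4}
F(\xi)-F(\xi^x)=\eps^df'(\nu)\bigl[\nu^2\tau_x\phi_i(x)\phi_j(x)-\vartheta(R'\phi_i)(x)(R'\phi_j)(x)\bigr]+O\bigl(\eps^d|\tau_x|\beta^{1/(2d)}\bigr).
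\end{equation}

The bracket is always $O(|\tau_x|)$, by \eqref{o1}. Put $e:=|r/g_\eps-1|$ if $d\ge2$ and $e:=0$ if $d=1$. If $e\le1/2$, then \eqref{G1} gives
\[
|\vartheta-\tau_x|=|\tau_x|\,\frac{\bigl|g_\eps|\xi(x)|-r\xi(x)\bigr|}{1+r\xi(x)}\le C|\tau_x|(e+\delta_\eps).
\]
So the asserted bound holds with
\[
Y_x:=C\,1_{\{\xi^x\in\GG\}}\min\Bigl\{1,\ \beta^{1/(2d)}+e+\sum_{l\in\{i,j\}}|(R'\phi_l-\nu\phi_l)(x)|\Bigr\}.
\]
Finally, $\eps^d\sum_x\E Y_x\to0$ by Lemmas~\ref{row} and~\ref{det}.
\end{proof}

\subsection{A resampling inequality}
Call $\xi'$ a \emph{resampling} of $\xi$ if the pairs $(\xi(x),\xi'(x))$, $x\in D_\eps$, are independent and each pair is exchangeable. An independent copy is one example. Another will be used in Section~\ref{s:opt}.

\begin{lemma}\label{swap}
For every resampling $\xi'$ and every measurable real function $F$ of the potential,
\[
\E\bigl[1\wedge(F(\xi)-F(\xi'))^2\bigr]\le C\sum_x\E\bigl[1\wedge(F(\xi)-F(\xi^x))^2;\,\xi\in\GG,\ \xi'(x)\ne\xi(x)\bigr]+o(1),
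\]
where $C$ and the $o(1)$ term do not depend on $F$.
\end{lemma}

\begin{proof}
For $\sigma\in\{-1,1\}^{D_\eps}$, let $\xi_\sigma(x)$ be $\xi(x)$ if $\sigma_x=1$ and $\xi'(x)$ otherwise. Let $\mathcal B$ be the event that $\xi_\sigma\in\GG$ for all $\sigma$. Since $(\xi_\sigma)_-\le\xi_-+\xi'_-$, Lemma~\ref{kato} gives $\PP(\mathcal B)\to1$.

Let $\sigma^{[x]}$ be $\sigma$ with the sign at $x$ flipped. For any complex function $h$ on the cube, Enflo's inequality states that
\[
\sum_\sigma|h(\sigma)-h(-\sigma)|^2\le\sum_x\sum_\sigma|h(\sigma)-h(\sigma^{[x]})|^2.
\]
(In the Walsh expansion, a coefficient of degree $n$ has weight $1_{\{n\text{ odd}\}}$ on the left and $n$ on the right.) Apply this to $h(\sigma)=\ee^{\ii wF(\xi_\sigma)}$ and average over a standard normal $w$. The average of $|\ee^{\ii wa}-\ee^{\ii wb}|^2$ is $2(1-\ee^{-(a-b)^2/2})$, which is comparable to $1\wedge(a-b)^2$.

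For each $\sigma$, the pair $(\xi_\sigma,\xi_{-\sigma})$ has the law of $(\xi,\xi')$ and defines the same event $\mathcal B$. Taking expectations on $\mathcal B$, we get
\[
\E\bigl[1\wedge(F(\xi)-F(\xi'))^2;\mathcal B\bigr]\le C\sum_x\E\bigl[1\wedge(F(\xi)-F(\xi^{[x]}))^2;\mathcal B\bigr],
\]
where $\xi^{[x]}$ is $\xi$ with $\xi(x)$ replaced by $\xi'(x)$. The integrand in the $x$-th term vanishes unless $\xi'(x)\ne\xi(x)$. Add and subtract $F(\xi^x)$, and use exchangeability at $x$.
\end{proof}

\subsection{Linearization}\label{s:lin}
Choose a real $\chi\in C_{\rm c}^\infty((0,\infty))$ that equals $1$ near $\nu$. Take its support to be an interval containing no other point of the form $1/(\lambda_D^{(k)}+\Lambda)$. Put $\chi_1(u):=(u^{-1}-\Lambda-\lambda)\chi(u)$. For $\eta\in\GG$ define
\[
S_{ij}(\eta):=\langle\phi_i,\chi(R_\eta)\phi_j\rangle,\qquad Q_{ij}(\eta):=\langle\phi_i,\chi_1(R_\eta)\phi_j\rangle,\qquad M(\eta):=\lambda\,\Id+S^{-1/2}QS^{-1/2}.
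\]
Set $M(\eta):=\lambda\,\Id$ if $\eta\notin\GG$ or if $S(\eta)$ is not positive definite.

Let $\Pi$ be the spectral projection of $H_\xi$ for the indices in $I$. By Theorem~\ref{LLN}, with probability tending to one, $\chi(R_\xi)=\Pi$ and $\chi_1(R_\xi)=(H_\xi-\lambda)\Pi$. By \eqref{norm} and Lemma~\ref{det}, $\|\Pi\phi_i-\phi_i\|_2\to0$ in probability. Hence $S(\xi)\to\Id$ and $Q(\xi)\to0$ in probability. The vectors $\sum_i(S^{-1/2})_{ij}\Pi\phi_i$ form an orthonormal basis of the range of $\Pi$, and $M(\xi)$ is the matrix of $H_\xi$ in this basis. So
\begin{equation}\label{exact}
\PP\bigl(\lambda^I_{\eps,\xi}=\spec M(\xi)\bigr)\longrightarrow1.
\end{equation}

\begin{proposition}\label{pair}
Let $\xi'$ be a resampling of $\xi$, let $a_\eps>0$, and put
\[
\Psi_\eps(t):=\eps^{-d}\max_x\E\bigl[1\wedge(t\eps^d\tau_x/a_\eps)^2;\,\xi'(x)\ne\xi(x)\bigr].
\]
If $\lim_{t\downarrow0}\limsup_{\eps\downarrow0}\Psi_\eps(t)=0$, then $M(\xi)-M(\xi')=W(\xi)-W(\xi')+o_\PP(a_\eps)$.
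\end{proposition}

\begin{proof}
Let $F$ be as in \eqref{F}. Apply Lemma~\ref{swap} to $F/a_\eps$ and use Lemma~\ref{one}. The variable $Y_x$ is independent of $(\xi(x),\xi'(x))$. The function $\Psi_\eps$ is nondecreasing, and $\Psi_\eps(C)\le(C/t)^2\Psi_\eps(t)$ for $t\le C$. So for small $t>0$ the sum in Lemma~\ref{swap} is at most
\[
\eps^d\sum_x\E\Psi_\eps(Y_x)\le\Psi_\eps(t)\Bigl(|D|+(C/t)^2\eps^d\sum_x\PP(Y_x>t)\Bigr).
\]
Letting $\eps\downarrow0$ and then $t\downarrow0$ gives $F(\xi)-F(\xi')=o_\PP(a_\eps)$. Since $\chi'(\nu)=0$ and $\nu^2\chi_1'(\nu)=-1$, the choices $f=\chi$ and $f=\chi_1$ give
\[
S(\xi)-S(\xi')=o_\PP(a_\eps),\qquad Q(\xi)-Q(\xi')=W(\xi)-W(\xi')+o_\PP(a_\eps).
\]
Lemma~\ref{swap} applied to $tW_{ij}/a_\eps$, for small $t$, shows that $W(\xi)-W(\xi')=O_\PP(a_\eps)$. The claim follows because $S\to\Id$ and $Q\to0$ at both $\xi$ and $\xi'$, and $S\mapsto S^{-1/2}$ is Lipschitz near $\Id$.
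\end{proof}

\begin{proof}[Proof of Theorem~\ref{lin}]
Let $B_\eps$ be the entrywise median of $M(\xi)-W(\xi)$, taking the midpoint when the median is not unique. If $Y'$ is an independent copy of a real variable $Y$, then
\[
\PP(|Y-\operatorname{med}Y|>u)\le2\,\PP(|Y-Y'|>u).
\]
So Proposition~\ref{pair}, with $\xi'$ independent of $\xi$, gives $M(\xi)=B_\eps+W_\eps+o_\PP(a_\eps)$. Now use \eqref{exact}. Since $|\tau_x|\le|\xi(x)|$, the weak law of large numbers gives $W_\eps\to0$. Hence $B_\eps\to\lambda\,\Id$.
\end{proof}

\subsection{Gaussian and non-Gaussian limits}

\begin{proof}[Proof of Theorem~\ref{CLT}]
Condition \eqref{S} holds with $a_\eps=\eps^{d/2}$. Assumption~\ref{A2} gives $\max_x\E(\tau_x-\xi(x))^2\to0$, and so
\begin{equation}\label{Wlin}
W_\eps=\eps^d\sum_x(\xi-\bar U)(x)\,\Phi(\eps x)+o_\PP(\eps^{d/2}).
\end{equation}
Part (1) follows from Theorem~\ref{lin} and the Lindeberg--Feller theorem. It implies part (2) with $b_\eps^{(k)}=B_\eps$. Medians of variables converging to a centered Gaussian tend to zero, so part (2) holds with medians as well.

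For the centering by $\E\lambda^{(k)}_{\eps,\bar\xi}$ it suffices to show that
\begin{equation}\label{var}
\Var\lambda^{(k)}_{\eps,\bar\xi}\le C\eps^d.
\end{equation}
Indeed, $\eps^{-d/2}(\lambda^{(k)}_{\eps,\bar\xi}-B_\eps)$ converges in law to a centered Gaussian. By \eqref{var} it is then bounded in $L^2$, so its mean tends to zero.

Enlarge $\delta_\eps$ so that $\delta_\eps\ge g_\eps u_\eps$. Let $\mathcal A$ be the event that $\|\bar\xi\|_1\le2\mu|D|+1$ and that $\bar\xi$ obeys \eqref{G2}. As $\eps^{d/2}|\bar\xi|\le1$, we have $\E\ee^{\eps^{d/2}|\bar\xi(x)|}\le1+2\mu\eps^{d/2}$. So the first condition fails with probability at most $\exp\{-\eps^{-d/2}\}$. By Lemma~\ref{kato}, or by \eqref{Lam} if $d=1$, we get $\PP(\mathcal A^{\rm c})=O(\eps^{3d})$.

On $\mathcal A$, let $\eta$ lie on the segment from $\bar\xi$ to $\bar\xi^x$. Testing with $k$ fixed smooth functions of disjoint supports gives $\lambda^{(k)}_{\eps,\eta}\le C$. A normalized $k$-th eigenvector satisfies $h=(\lambda^{(k)}_{\eps,\eta}+\Lambda)^dR_\eta^dh$, so $\|h\|_\infty\le C$ by Lemma~\ref{res}(2). The eigenvalue is a Lipschitz function of $\eta(x)$, with derivative $\eps^dh(x)^2$ almost everywhere. Therefore
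\[
|\lambda^{(k)}_{\eps,\bar\xi}-\lambda^{(k)}_{\eps,\bar\xi^x}|\le C\eps^d|\xi(x)|+\eps^{-d/2}1_{\mathcal A^{\rm c}}.
\]
The Efron--Stein inequality bounds the variance by the sum over $x$ of the second moments of these differences. This proves \eqref{var}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ball}]
The second Dirichlet eigenspace of the ball has an orthonormal basis $\varphi_i(y)=y_i\psi(|y|)$, $i\le d$. Signed permutations of the coordinates preserve $D_\eps$, $\GG$ and the law of $\xi$, and they act on $M-W$ by conjugation. So the off-diagonal entries of $M(\xi)-W(\xi)$ are symmetrically distributed, and the diagonal entries share one law. Thus $B_\eps=b_\eps\Id$. By rotation invariance,
\[
\int_D\varphi_i\varphi_j\varphi_k\varphi_l=c^2(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}),\qquad c^2:=\int_D\varphi_1^2\varphi_2^2.
\]
This is the covariance of $c(\mathcal N\,\Id+\mathrm{GOE}_d)$, which proves the convergence.

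The GOE eigenvalue density carries the factor $\prod_{i<j}|t_i-t_j|$. So the gaps in the limit are nonconstant, and the smallest is below $s$ with probability $O(s^2)$. For a Gaussian vector with a nonconstant difference of coordinates, this probability is at least a constant times $s$. Finally, the trace of the limiting matrix is independent of its traceless part. The lowest eigenvalue of that part is nonconstant and nonpositive, hence not Gaussian. By Cram\'er's decomposition theorem, the first coordinate of the limit is not Gaussian.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{heavy}]
For the Gaussian cases take $a_\eps:=\eps^{d/2}\sigma_\eps$. Since $\liminf\sigma_\eps>0$ and $\E\tau(\omega)$ is bounded, we have $\E\tau(\omega)^2\le C\sigma_\eps^2$, and \eqref{S} holds. The summands of $W_\eps/a_\eps$ are bounded by $C\eps^{d/2}/(g_\eps\sigma_\eps)$. This bound tends to zero in each of the following cases:
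\begin{itemize}
\item $d\ge5$;
\item $d=4$ and $\E\omega^2=\infty$, since then $\sigma_\eps\to\infty$;
\item $\alpha<d/2$ in part (2), since then $\sigma_\eps^2\ge cg_\eps^{\alpha-2}$.
\end{itemize}
Lindeberg's theorem applies in these cases. The case $\E\omega^2<\infty$ is Theorem~\ref{CLT}.

For $\alpha\ge d/2$ take $a_\eps:=\eps^{d-d/\alpha}$ and put
\[
Y:=\frac{\eps^d\tau(\omega)}{a_\eps}=\frac{\eps^{d/\alpha}\omega}{1+\gamma_\eps\eps^{d/\alpha}|\omega|},\qquad\gamma_\eps:=g_\eps\eps^{-d/\alpha}\longrightarrow\gamma.
\]
We have $\eps^{-d}\PP(|Y|>u)\le Cu^{-\alpha}$ for all $u>0$, which gives \eqref{S}. Also $\eps^{-d}(\E Y)^2\to0$. Write $k(v):=\ee^{\ii v}-1-\ii v$. Integration by parts and dominated convergence give
\[
\eps^{-d}\log\E\ee^{\ii s(Y-\E Y)}=\eps^{-d}\E k(sY)+o(1)\longrightarrow\int_0^\infty k\Bigl(\frac{su}{1+\gamma u}\Bigr)\alpha u^{-\alpha-1}\dd u,
\]
locally uniformly in $s$. Take $s=\tr(A\Phi(\eps x))$ for a fixed symmetric matrix $A$ and sum over $x$. This shows that the characteristic function of $W_\eps/a_\eps$ has the stated limit.
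\end{proof}

\subsection{The centering}
Once the spectral gap is known, approximate eigenvectors suffice in $d\le7$.

\begin{proof}[Proof of Theorem~\ref{center}]
By Lemma~\ref{det} with $U=0$, we have $L\ge c>0$. So $L^{-1}\le CR_0$ and $L^{-2}\le CR_0^2$ as quadratic forms. Hence $r_x\le Cg_\eps$ and, by \eqref{G2sum} with $s=d\wedge\frac{15}4$,
\[
\beta_\eps:=\max_x\sum_yL^{-1}(x,y)^2=o(\eps^{d/2}).
\]
This is where $d\le7$ is used. Since $|\kappa_x-1|\le2r_x|\xi(x)|$, we have $\|\widehat U-\bar U\|_\infty\le Cg_\eps$. For $d\le3$ this is $o(\eps^{d/2})$, so the second assertion follows from the first.

Put $\theta(x):=\kappa_x(\xi-\widehat U)(x)$. These variables are independent and centered, and Assumption~\ref{A2} gives $\max_x\E(\theta-\xi+\bar U)(x)^2\to0$. Let $h_1,\dots,h_m$ be the basis from Lemma~\ref{det} for $\eta=\widehat U$. These vectors are uniformly bounded, by Lemma~\ref{res}(2). Put $B_{ij}:=\langle h_i,H_{\widehat U}h_j\rangle$. Then $\spec B=\lambda^I_{\eps,\widehat U}$ and $B\to\lambda\,\Id$. Define
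\[
c_j:=L^{-1}(\theta h_j),\quad v_j(x):=c_j(x)-r_x\theta(x)h_j(x),\quad u_j:=h_j-c_j,\quad\rho_j:=\sum_lB_{lj}c_l-\xi v_j.
\]
With probability tending to one, $(1+r_x\xi(x))\theta(x)=(\xi-\widehat U)(x)$ for all $x$. On that event a direct computation gives
\begin{equation}\label{quasi}
H_\xi u_j=\sum_lB_{lj}u_l+\rho_j.
\end{equation}
The variable $v_j(x)$ is independent of $\xi(x)$, so $\E\|c_j\|_2^2+\E\|\rho_j\|_2^2\le C\beta_\eps$. For deterministic $h$ we also have
\begin{equation}\label{small}
\E\langle h,\theta h_j\rangle^2\le C\eps^d\|h\|_2^2.
\end{equation}

By Theorem~\ref{LLN}, the spectrum of $H_\xi$ outside the cluster stays away from $\lambda$. Applying $1-\Pi$ to \eqref{quasi} and using $B\to\lambda\,\Id$, we get $\|(1-\Pi)u_j\|_2=O_\PP(\beta_\eps^{1/2})$. Hence, by \eqref{small} and \eqref{quasi},
\begin{align*}
\widehat S_{ij}&:=\langle\Pi u_i,u_j\rangle=\delta_{ij}+O_\PP(\eps^{d/2}),\\
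\widehat Q_{ij}&:=\langle\Pi u_i,(H_\xi-\lambda)u_j\rangle=\bigl(\widehat S(B-\lambda\,\Id)\bigr)_{ij}+\langle h_i,\rho_j\rangle+O_\PP(\beta_\eps).
\end{align*}
Next,
\[
\langle h_i,\rho_j\rangle=\sum_lB_{lj}\langle L^{-1}h_i,\theta h_l\rangle-\langle L^{-1}(\bar Uh_i)-r\bar Uh_i,\theta h_j\rangle-\langle h_i,(\xi-\bar U)v_j\rangle.
\]
The last term is an off-diagonal quadratic form in independent centered variables, and its second moment is at most $C\eps^d\beta_\eps$. The eigenvalue equation gives $\|L^{-1}((\lambda-\bar U)h_i)-h_i\|_2\to0$. So \eqref{small} and \eqref{Wlin} yield
\[
\langle h_i,\rho_j\rangle=\langle h_i,\theta h_j\rangle+o_\PP(\eps^{d/2})=(W_\eps)_{ij}+o_\PP(\eps^{d/2}).
\]
As in \eqref{exact}, $\lambda^I_{\eps,\xi}$ is the spectrum of $\lambda\,\Id+\widehat S^{-1/2}\widehat Q\widehat S^{-1/2}$ with probability tending to one. By the above, this matrix equals $B+W_\eps+o_\PP(\eps^{d/2})$.
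\end{proof}

\section{Optimality of the assumptions}\label{s:opt}

The ``if'' parts of Theorem~\ref{sharp} follow from Theorems~\ref{LLN} and~\ref{CLT} and Weyl's inequality. We now prove the converses.

\begin{proof}[Proof of Theorem~\ref{sharp}(1)]
In $d=1$, integrability implies \eqref{T} and there is nothing to prove.

Let $d\ge3$ and suppose \eqref{T} fails. Then $\PP(\omega<-t_n)\ge ct_n^{-d/2}$ along some $t_n\to\infty$. Choose $\eps=\eps_n$ by $8d\eps^{-2}=t_n$. The number of sites with $\xi(x)<-t_n$ is binomial with mean bounded away from zero. So it is at least $k$ with probability bounded away from zero. On functions supported on $k$ such sites we have $H_\xi\le4d\eps^{-2}-t_n$. Hence $\lambda^{(k)}_{\eps,\xi}\le-t_n/2$, and tightness fails.

If $d\ge3$ and \eqref{T} holds, then $\E\omega_-<\infty$. Suppose $\E\omega_+=\infty$. Then $\lambda^{(k)}_{\eps,\xi}\ge\lambda^{(k)}_{\eps,\xi\wedge N}$. By Theorem~\ref{LLN}, the right side converges to a limit that is at least $\E(\omega\wedge N)$. Letting $N\to\infty$ shows that $\lambda^{(k)}_{\eps,\xi}\to\infty$ in probability.

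Finally, let $d=2$ and $\PP(\omega<-t_n)\ge c/(t_n\log t_n)$ along some $t_n\to\infty$. Choose $\eps=\eps_n$ by $t_ng_\eps=A$, with a constant $A$ fixed below. Then $\eps^{-2}\asymp t_n\log t_n$. Fix $k$ disjoint closed balls in $D$. With probability bounded away from zero, the $i$-th ball contains a point $\eps x_i$ with $\xi(x_i)<-t_n$ for every $i$. Select the $x_i$ as functions of the set $\{x\colon\xi(x)<-t_n\}$, and put
\[
f_i(x):=\Bigl(1-\frac{\log(1+|x-x_i|)}{\log\eps^{-1/2}}\Bigr)_+.
\]
The supports of the $f_i$ lie in $D_\eps$, are disjoint and non-adjacent, and have $O(1/\eps)$ points each. Moreover,
\[
\sum_xf_i(x)(Lf_i)(x)\le\frac{C\eps^{-2}}{\log(1/\eps)}\le\frac{C_1}{g_\eps},
\]
which equals $t_n/2$ if we take $A:=2C_1$. Given the set $\{x\colon\xi(x)<-t_n\}$, the sum $\sum_x\xi_+(x)f_i(x)^2$ has mean $O(1/\eps)=o(t_n)$. So, with probability bounded away from zero, $\sum_xf_i(x)(H_\xi f_i)(x)\le-t_n/4$ for all $i$. The min-max principle then gives $\lambda^{(k)}_{\eps,\xi}\le-c\eps t_n\to-\infty$.
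\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(2)]
Suppose the stated tightness holds. By part (1), Assumption~\ref{A1} is satisfied. Fix a cluster and a large $N$. Obtain $\xi'$ from $\xi$ by redrawing each value with $|\xi(x)|\le N$, independently, from the law of $\omega$ given $|\omega|\le N$. This is a resampling, and for $a_\eps=\eps^{d/2}$ we have $\Psi_\eps(t)\le t^2N^2$. By \eqref{exact}, Proposition~\ref{pair} and the central limit theorem,
\[
\eps^{-d/2}\sum_{k\in I}\bigl(\lambda^{(k)}_{\eps,\xi}-\lambda^{(k)}_{\eps,\xi'}\bigr)
\]
converges in law to a centered normal with variance
\[
s_N^2:=2\,\PP(|\omega|\le N)\Var\bigl(\omega\,\big|\,|\omega|\le N\bigr)\int_D(\tr\Phi)^2.
\]
Since $\xi'$ has the same law as $\xi$, the assumed tightness makes these normal laws tight uniformly in $N$. Hence $\sup_Ns_N<\infty$. As $\omega$ is integrable, this forces $\E\omega^2<\infty$.
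\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{det}]
For $f\colon D_\eps\to\R$, let $\hat f$ equal $f(x)$ on $\eps x+[0,\eps)^d$. Let $\tilde f$ be the piecewise multilinear function with $\tilde f(\eps x)=f(x)$. By the definition of $D_\eps$, the support of $\tilde f$ is a compact subset of $D$, so $\tilde f\in H^1_0(D)$. Working cell by cell, one gets
\[
\|\nabla\tilde f\|_{L^2}^2\le\langle f,Lf\rangle,\qquad\|\tilde f-\hat f\|_{L^2}^2\le C\eps^2\langle f,Lf\rangle.
\]
Using samples of functions in $C_{\rm c}^\infty(D)$ in the min-max principle gives $\limsup\lambda^{(k)}_{\eps,\eta}\le\lambda^{(k)}_D$.

Let $f_1,\dots,f_n$ be the first $n$ orthonormal eigenvectors of $H_\eta$. The $\tilde f_k$ are bounded in $H^1_0(D)$, which embeds compactly in $L^2(D)$. So every sequence $\eps\downarrow0$ has a subsequence along which $\lambda^{(k)}_{\eps,\eta}\to l_k$, and along which $\tilde f_k$ and $\hat f_k$ converge in $L^2$ to orthonormal functions $\psi_k\in H^1_0(D)$. Testing the eigenvalue equation against samples of functions in $C^\infty_{\rm c}(D)$ shows that $(-\Delta+U)\psi_k=l_k\psi_k$. Since $l_1\le\dots\le l_n$, it follows that $l_k\ge\lambda_D^{(k)}$. This proves the convergence of the eigenvalues.

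For $n\ge\max I$, the $\psi_k$ with $k\in I$ span the eigenspace of $\lambda$. Also $\hat\phi_i\to\varphi_i$ in $L^2$, by bounded convergence. So the distance from $\phi_i$ to the span of $\{f_k\}_{k\in I}$ tends to zero. Projecting the $\phi_i$ on this span and orthonormalizing gives the $h_i$. The last assertion follows because $R_{\bar U}$ is uniformly bounded and $\|R_{\bar U}h_i-\nu h_i\|_2\to0$ for $\eta=\bar U$.
\end{proof}

\end{document}
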